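\documentclass[twocolumn,aps,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\Ev}{\vec{\mathcal{E}}}
\newcommand{\Av}{\vec{\mathcal{A}}}
\newcommand{\sv}{\vec{\sigma}}

\begin{document}

\title{A Stark-Free Optical HMW Phase and the Abraham Force in a Standing Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optical He-McKellar-Wilkens (HMW) phase is the interferometric signature of the Abraham force on an atom. In existing proposals it is accompanied by an AC Stark phase $10^5$--$10^7$ times larger, which has to be balanced between two separated arms. We show that a spin-1/2 atom acquires an optical HMW phase in a standing wave, even where the Poynting vector vanishes. Time-reversal symmetry then removes the Stark background to all orders in the intensity, for any beam profile and any path. What remains is a velocity-independent spin rotation, which we obtain in closed form, including dispersion and saturation. We give a geometry in which its dispersive part vanishes, and we bound the false signal caused by an imperfect standing wave. For $^{171}$Yb we predict a rotation of 2~mrad. A field error that produces a background 15 times the signal in the two-arm scheme here produces less than 2\%.
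\end{abstract}

\maketitle

Optical clocks resolve the gravitational redshift across a millimeter-sized sample \cite{Bothwell22}, and atom interferometers measure photon recoil well enough to fix the fine structure constant to a part in $10^{10}$ \cite{Morel20}. Such precision draws attention to the parts of the atom-light coupling that are weaker than the dipole interaction by a factor $v/c$. One of these is the R\"ontgen interaction between a moving electric dipole and a magnetic field, which links atomic physics to the old question of the momentum of light in matter \cite{Pfeifer07}.

The two classic answers to that question are the momentum densities $\vec g_M=\vec D\times\vec B$ of Minkowski \cite{Minkowski08} and $\vec g_A=\vec E\times\vec H/c^2$ of Abraham \cite{Abraham09}. They are now associated with the canonical and kinetic momenta, respectively \cite{Barnett10}. In a nonmagnetic medium they differ by $\vec d\times\vec B$ per atom, where $\vec d$ is the electric dipole moment. The rate of change of this difference is the Abraham force \cite{Hinds09},
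\begin{equation}
\vec F_A=\frac{\partial}{\partial t}\big(\vec d\times\vec B\big).
\label{FA}
\end{equation}
It has been measured in bulk matter at low frequencies \cite{Walker75,Rikken12}, while the recoil of atoms diffracted by light follows $\vec g_M$ \cite{Campbell05}.

The same quantity gives a moving dipole the He-McKellar-Wilkens (HMW) phase $\hbar^{-1}\int(\vec B\times\vec d)\cdot d\vec r$ \cite{He93,Wilkens94}, which has been observed with static fields \cite{Lepoutre12}. Hainge, Miladinovic and O'Dell \cite{Hainge24} proposed to observe it with light (see also \cite{Leonhardt06,Miladinovic16}). They consider an atom with a scalar, non-dispersive polarizability $\alpha$. If the two arms of an interferometer run for a length $L$ with and against a travelling wave of amplitude $E_0$, they acquire the optical HMW (OHMW) phase difference
\begin{equation}
\phi_{\rm OHMW}=-\frac{\alpha E_0^2L}{\hbar c}.
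\label{source}
\end{equation}
The obstacle identified in \cite{Hainge24} is the AC Stark phase, which is larger by about $c/2v$. It must be cancelled by matching the intensities, trajectories and interaction times of the two arms. Even in the better of their two designs, the estimated residual is a few radians, against a signal of about 20~mrad.

In this work we remove that background with a symmetry. We replace the two arms by the two spin states of one atom, and the travelling wave by a standing wave. At first sight this removes the signal too, because for $\vec d=\alpha\vec E$ the average of $\vec d\times\vec B$ is proportional to the mean Poynting vector. However, an atom with spin also has a dipole component that oscillates in quadrature with $\vec E$, and in a standing wave this component is in phase with $\vec B$. The resulting OHMW phase is opposite for the two spin states, while Kramers' theorem makes their Stark phases identical.

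Several ingredients come from earlier work. Sangster \emph{et al.}\ used spin states in place of separated arms to measure the Aharonov-Casher phase \cite{Sangster93}. Sonnleitner and Barnett showed that the dipole of a multilevel atom need not be parallel to $\vec E$, which gives R\"ontgen forces transverse to a laser beam \cite{Sonnleitner17}. Non-Abelian geometric phases \cite{Wilczek84} are known for Kramers doublets \cite{Mead87} and for periodically driven spins \cite{Rackauskas19}, and linear polarization is a standard way to suppress vector light shifts \cite{Romalis99}. To our knowledge, the standing-wave OHMW phase and its protection from the Stark effect have not been described before.

We take an atom whose ground level has total angular momentum $F=1/2$ and zero energy. As in \cite{Hainge24}, its center of mass follows a classical path. To first order in $v/c$ its internal Hamiltonian is \cite{Wilkens94,Sonnleitner17}
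\begin{equation}
H=H_0-\vec d\cdot\vec E-\vec v\cdot\big(\vec B\times\vec d\big),
\label{H}
\end{equation}
where $\vec d$ is now an operator. We assume that $H_0$ is invariant under rotations, parity and time reversal $T$. Spontaneous emission and static magnetic fields are discussed later. By a standing wave we mean any solution of Maxwell's equations of the form
\begin{equation}
\vec E=\Ev(\vec r)\cos\omega t,\quad
\vec B=-\vec b(\vec r)\sin\omega t,\quad
\vec b=\frac{\nabla\times\Ev}{\omega},
\label{field}
\end{equation}
with $\Ev$ real. Every nondegenerate mode of a lossless cavity built from reciprocal elements has this form, whatever its aberrations or birefringence, because time reversal must map the mode onto itself.

To work at arbitrary intensity we treat the optical phase $\tau=\omega t$ as a periodic coordinate and include an average over $\tau$ in all inner products \cite{Sambe73}. The dressed states of an atom at rest are then the eigenstates of
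\begin{equation}
K(\vec r)=H_0-\vec d\cdot\Ev(\vec r)\cos\tau-i\hbar\omega\,\partial_\tau .
\label{K}
\end{equation}
We assume that the two dressed states which evolve from the ground level stay separated from all others along the path.

Define the antiunitary operator $\Theta$ by $(\Theta\Psi)(\tau)=T\Psi(-\tau)$. It commutes with each term of Eq.~(\ref{K}), and $\Theta^2=-1$ because the angular momentum is half-integer. If $\chi_1$ is an eigenstate of $K$, then $\chi_2=\Theta\chi_1$ is therefore an orthogonal eigenstate with the same eigenvalue. \emph{The two spin states have exactly the same light shift $\varepsilon(\vec r)$ at every point.} Higher multipole couplings do not change this, since electric multipoles are even under $T$ and multiply $\cos\tau$, while magnetic multipoles are odd and multiply $\sin\tau$.

The R\"ontgen operator $\vec B\times\vec d$ contains $\sin\tau$ and is odd under $\Theta$, so it can split the doublet. Let the path be $\vec r(t)=\vec R(\ell)$ with $\ell=vt$, where $\vec R$ is a smooth curve that begins and ends outside the light. The Schr\"odinger equation becomes
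\begin{equation}
i\hbar v\,\partial_\ell\Psi=\big[K(\vec R)-v\,\vec R'\cdot(\vec B\times\vec d)\big]\Psi .
\label{Sch}
\end{equation}
Choose the pair $\chi_1,\chi_2=\Theta\chi_1$ to vary smoothly and to equal the bare spin states at both ends. Put $\Psi=e^{i\phi_S}(\Psi_0+v\Psi_1)$, where $\Psi_0=\sum_ac_a\chi_a$ and $\phi_S=-\hbar^{-1}\int\varepsilon\,dt$ is the Stark phase. Equation~(\ref{Sch}) is then satisfied at order $v^0$, and at order $v$ it reads
\begin{equation}
(K-\varepsilon)\Psi_1=\big[i\hbar\partial_\ell+\vec R'\cdot(\vec B\times\vec d)\big]\Psi_0 .
\end{equation}
This can be solved for $\Psi_1$ when the right side is orthogonal to the doublet. That condition fixes the $c_a$, and gives the spin evolution
\begin{equation}
U=e^{i\phi_S}\,\mathcal P\exp\Big[\frac{i}{\hbar}\int\big(\Av_H+\Av_D\big)\cdot d\vec r\Big],
\label{U}
\end{equation}
where $\mathcal P$ denotes path ordering and
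\begin{equation}
(\Av_H)_{ab}=\langle\chi_a|\vec B\times\vec d|\chi_b\rangle,\quad
(\Av_D)_{ab}=i\hbar\langle\chi_a|\nabla\chi_b\rangle .
\label{conn}
\end{equation}
The terms left over in Eq.~(\ref{Sch}) are of order $v^2$ and act for a time of order $1/v$, so the error is $O(v)$, as usual in adiabatic theory \cite{Kato50}.

Both matrices in Eq.~(\ref{conn}) are traceless. Indeed, the identity $\langle\Theta u|\Theta w\rangle=\langle w|u\rangle$ gives $\langle\chi_2|X|\chi_2\rangle=-\langle\chi_1|X|\chi_1\rangle$ for any Hermitian $X$ that is odd under $\Theta$. It also gives $\langle\chi_2|\nabla\chi_2\rangle=\langle\nabla\chi_1|\chi_1\rangle=-\langle\chi_1|\nabla\chi_1\rangle$. The path-ordered factor is therefore an SU(2) rotation. It does not depend on the speed, and it is inverted when the path is reversed. The entire Stark phase sits in the prefactor and cancels from every spin observable.

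The $O(v)$ error cancels from these observables as well. Applying $\Theta$ to Eq.~(\ref{Sch}) gives the same equation with $v\to-v$. Since $\Theta$ conjugates an overall phase but commutes with SU(2) matrices, the adiabatic series for the rotation contains only even powers of $v$.

We now evaluate Eq.~(\ref{conn}). Write $\chi_a=\sqrt Z(|a\rangle+\xi_a)$, where $\xi_a$ is orthogonal to the bare spin states $|a\rangle$. To first order in the field,
\begin{equation}
\xi_a=\tfrac12\big(e^{-i\tau}G_-+e^{i\tau}G_+\big)\,\vec d\cdot\Ev\,|a\rangle ,
\label{xi}
\end{equation}
with $G_\mp=(H_0\mp\hbar\omega)^{-1}$. A spin 1/2 has no rank-two moment, so within the ground level the polarizability is \cite{LeKien13}
\begin{equation}
d_iG_-d_j+d_jG_+d_i=\alpha_s\delta_{ij}+i\alpha_v\epsilon_{ijk}\sigma_k .
\label{pol}
\end{equation}
Here $\sv$ are the Pauli matrices, and the scalar and vector polarizabilities $\alpha_s$ and $\alpha_v$ are real. Equations (\ref{xi}) and (\ref{pol}) give $\varepsilon=-\alpha_s\mathcal E^2/4$ and the induced dipole
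\begin{equation}
\vec d(\tau)=\alpha_s\Ev\cos\tau+\alpha_v\,\Ev\times\sv\,\sin\tau .
\end{equation}
Only the second term survives the average with $\vec B=-\vec b\sin\tau$. It yields $\Av_H=-\tfrac12\alpha_v\vec b\times(\Ev\times\sv)$, or
\begin{equation}
\Av_H=\frac{\alpha_v}{2}\Big[(\Ev\cdot\vec b)\,\sv-(\sv\cdot\vec b)\,\Ev\Big].
\label{AH}
\end{equation}

For the second connection, Hermiticity gives
\begin{equation}
(\Av_D)_{ab}=\tfrac{i}{2}\hbar Z\big(\langle\xi_a|\nabla\xi_b\rangle-\langle\nabla\xi_a|\xi_b\rangle\big).
\label{ADxi}
\end{equation}
With Eq.~(\ref{xi}), this picks out the part of $d_i(G_-^2+G_+^2)d_j$ that is antisymmetric in $i$ and $j$. Differentiating Eq.~(\ref{pol}) with $\partial_\omega G_\mp=\pm\hbar G_\mp^2$ shows that this part equals $i\alpha_v'\epsilon_{ijk}\sigma_k/\hbar$, where $\alpha_v'=d\alpha_v/d\omega$. Hence
\begin{equation}
\mathcal A_{D,n}=-\frac{\alpha_v'}{4}\,\sv\cdot\big(\Ev\times\partial_n\Ev\big).
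\label{AD}
\end{equation}

These formulas extend to any intensity in the rotating wave approximation, in which the excited states couple only to the ground level. The eigenvalue equation for $K$ is then solved exactly by keeping the first term of Eq.~(\ref{xi}) and replacing $\omega$ in $G_-$ by $\tilde\omega=\omega+\varepsilon/\hbar$, with
\begin{equation}
\varepsilon=-\tfrac14\alpha_s(\tilde\omega)\mathcal E^2,\qquad
Z^{-1}=1+\frac{\alpha_s'(\tilde\omega)\mathcal E^2}{4\hbar}.
\label{sat}
\end{equation}
The terms containing $\nabla\varepsilon$ cancel in Eq.~(\ref{ADxi}). Equations (\ref{AH}) and (\ref{AD}) therefore remain valid with $\alpha_v\to Z\alpha_v(\tilde\omega)$ and $\alpha_v'\to Z\alpha_v'(\tilde\omega)$.

Equation~(\ref{AH}) is the OHMW connection of a standing wave. It enters the center-of-mass Lagrangian as $\vec v\cdot\Av_H$, so a slow change of the light level exerts the force $-\partial_t\Av_H$, which is Eq.~(\ref{FA}). The absence of the Abraham force in counterpropagating beams, noted in \cite{Hainge24}, is thus a property of the scalar polarizability alone.

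Equation~(\ref{AD}) is a dispersive term. It is a Berry connection of the kind used for artificial gauge fields \cite{Dalibard11}, and it would be present without the R\"ontgen interaction. It must therefore be eliminated if the rotation is to measure $\vec d\times\vec B$. Hainge and O'Dell have pointed out that dispersion adds such a phase in their scheme too \cite{HaingeDAMOP}. There the moving atom sees $E_0^2(1-2v/c)$ at frequency $\omega(1-v/c)$, which replaces $\alpha$ in Eq.~(\ref{source}) by $\alpha_s+\omega\alpha_s'/2$. The addition is small in the far infrared, but it vanishes at no wavelength, because $G_-^2>G_+^2$ on the excited states makes $\alpha_s'>0$.

The vector polarizability has no such restriction. Consider a $J=0\to1$ line of width $\Gamma$ in an atom with nuclear spin 1/2. The excited levels $F'=1/2$ and $3/2$ have frequencies $\omega_{1/2}$ and $\omega_{3/2}=\omega_{1/2}+\Delta$. In a Cartesian basis their projectors are $(\delta_{ij}+i\epsilon_{ijk}\sigma_k)/3$ and $(2\delta_{ij}-i\epsilon_{ijk}\sigma_k)/3$. Near resonance, with $k=\omega/c$, Eq.~(\ref{pol}) then gives
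\begin{align}
\alpha_s&=\frac{\pi\epsilon_0\Gamma}{k^3}\Big(\frac{1}{\omega_{1/2}-\omega}+\frac{2}{\omega_{3/2}-\omega}\Big),\nonumber\\
\alpha_v&=\frac{\pi\epsilon_0\Gamma}{k^3}\Big(\frac{1}{\omega_{1/2}-\omega}-\frac{1}{\omega_{3/2}-\omega}\Big).
\label{doublet}
\end{align}
Midway between the two lines,
\begin{equation}
\alpha_v=-2\alpha_s=-\frac{4\pi\epsilon_0\Gamma}{k^3\Delta},\qquad \alpha_v'=0 .
\label{mid}
\end{equation}
At this frequency, and to order $\mathcal E^2$, the spin rotation is a pure OHMW effect for every standing wave and every path. There is also a second way to remove $\Av_D$, which works at any frequency and survives saturation. By Eq.~(\ref{AD}), it suffices that the direction of $\Ev$ be constant along the path.

Both conditions can be met by an atomic beam that crosses a twisted mode \cite{Evtuhov65}. This is the field in a linear cavity with a quarter-wave plate at each end, and it consists of two counterpropagating beams of the same helicity. For a waist $w\gg1/k$,
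\begin{equation}
\Ev=E_0(x,y)\,(\cos kz,\,-\sin kz,\,0),\qquad \vec b=\Ev/c .
\label{twist}
\end{equation}
Since $\vec E$ and $\vec B$ are parallel, the Poynting vector is zero at all times. An atom moving along $x$ sees a fixed polarization, so $\Av_D$ does not contribute. Equation~(\ref{AH}) gives
\begin{equation}
\mathcal A_{H,x}=\frac{\alpha_vE_0^2}{2c}\,\sin kz\;\hat n\cdot\sv,
\label{Ax}
\end{equation}
with $\hat n=(\sin kz,\cos kz,0)$. The spin therefore turns about $\hat n$ through the angle $-2\Phi\sin kz$, where
\begin{equation}
\Phi=\frac{1}{2\hbar c}\int\alpha_vE_0^2\,dx=\frac{2}{\epsilon_0\hbar c^2}\int\alpha_vI\,dx
\label{Phi}
\end{equation}
and $I=\epsilon_0cE_0^2/4$ is the intensity of each beam.

A spin prepared along $z$ emerges with $\langle\sigma_y\rangle=\sin kz\,\sin(2\Phi\sin kz)$. Averaging over $z$ gives
\begin{equation}
\langle\sigma_y\rangle=J_1(2\Phi)\simeq\Phi ,
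\label{signal}
\end{equation}
where $J_1$ is a Bessel function. Equivalently, the states $\sigma_x=\pm1$ acquire a mean phase difference $\Phi$. This is the counterpart of Eq.~(\ref{source}), but there is no Stark phase to subtract from it. Every velocity class of a thermal beam acquires the same phase, and no matter-wave beam splitter is needed.

The result can be checked in the rest frame of the atom. By Eq.~(\ref{pol}), a plane wave with helicity amplitudes $a_\pm$ causes a vector light shift $\frac14\alpha_vh\,\hat k\cdot\sv$, where $h=|a_+|^2-|a_-|^2$. Each beam in Eq.~(\ref{twist}) has $h=E_0^2/2$, and aberration turns their directions into $\pm\hat z-(v/c)\hat x$. The $z$ components cancel and leave $-\frac14\alpha_vE_0^2(v/c)\sigma_x$. This equals the average of $-v\mathcal A_{H,x}$ over $z$.

As an example we take the 556~nm line of $^{171}$Yb, for which $\Gamma=2\pi\times182$~kHz \cite{Bowers96} and $\Delta=2\pi\times5.94$~GHz \cite{Atkinson19}. For a path through the center of a Gaussian mode with power $P$ in each direction, Eqs.~(\ref{mid}) and (\ref{Phi}) give
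\begin{equation}
|\Phi|=\frac{8\sqrt{2\pi}}{\hbar c^2k^3}\,\frac{\Gamma}{\Delta}\,\frac{P}{w}.
\end{equation}
With a circulating power $P=50$~W and $w=1$~mm, this is $2.2$~mrad. At $v=300$~m/s the common Stark phase is $|\Phi|c/4v\approx560$~rad, and the peak light shift is $|\varepsilon|/\hbar\approx2\pi\times21$~MHz. The peak excited fraction is $1-Z\approx6|\varepsilon|/\hbar\Delta\approx0.02$, so saturation changes $\Phi$ by about 2\% or less. An atomic beam 3~mm wide covers the mode and has a mean signal of $0.9$~mrad. Projection noise falls to 1\% of this with about $10^{10}$ detected atoms.

The mean number of photons scattered on the central path is
\begin{equation}
N=\Gamma\int(1-Z)\,dt\simeq\frac{3\Gamma c}{2\Delta v}\,|\Phi|\approx0.1 .
\end{equation}
At zeroth order in $v/c$, scattering is symmetric under rotations about the local polarization and under reflections in planes containing it. It can therefore shrink the spin vector, but it can neither rotate nor create it. Its effect is a loss of contrast of order $N$, which can be calibrated.

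The remaining difficulty is that a real cavity has losses, so its field is not exactly of the form (\ref{field}). We bound the resulting false signal to order $\mathcal E^2$ and to first order in the rotation angles. Let the forward beam have positive helicity and any paraxial angular spectrum $a(\hat k)$. Let the backward beam have amplitude $a^*+\delta a_+$ with positive helicity and $\delta a_-$ with negative helicity in the direction $-\hat k$. The relative error $\eta$, defined by
\begin{equation}
\eta^2\|a\|^2=\|\delta a_+\|^2+\|\delta a_-\|^2 ,
\end{equation}
includes any mismatch of power, pointing, wavefront or polarization. Distortions shared by the two beams do not contribute to it.

Suppose that the atoms cover the mode uniformly in $y$ and span many wavelengths in $z$. Cross terms between different plane waves then average to zero. The mean coefficient of $\sigma_x$ in the light shift is proportional to $\sum h\,(\hat k_x-v/c)$, summed over both beams. The second term is the signal, whose ideal magnitude is $2\|a\|^2v/c$. The first is the background, and it equals
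\begin{align}
&\sum\big(|a|^2-|a^*+\delta a_+|^2+|\delta a_-|^2\big)\hat k_x\nonumber\\
&\quad=\sum\big[-2\,{\rm Re}(a\,\delta a_+)-|\delta a_+|^2+|\delta a_-|^2\big]\hat k_x ,
\end{align}
where the sum now runs over forward directions. The Cauchy-Schwarz inequality and $|\hat k_x|\le1$ give
\begin{equation}
\frac{|\text{background}|}{|\text{signal}|}\le\frac cv\Big(\eta\,\theta+\frac{\eta^2}{2}\Big),\qquad
\theta=\frac{\|\hat k_xa\|}{\|a\|}.
\label{bound}
\end{equation}
The leading term is attained for $\delta a_+\propto\hat k_xa^*$, so it cannot be improved.

For a Gaussian mode $\theta^2=\theta_0^2+(kw)^{-2}$. Here $\theta_0$ is the angle by which the cavity axis departs from being perpendicular to $x$, the axis normal to the prepared and detected spin directions. In our example $\theta_0=10^{-4}$ gives $\theta=1.3\times10^{-4}$. For $\eta=10^{-4}$ the false signal is then below 2\%. By comparison, the same relative amplitude error between the two arms of \cite{Hainge24} gives a ratio $\eta c/2v$, which is 15 at their speed of 1000~m/s. At equal speed, the sensitivity to a small field error is lower here by $1/2\theta\approx4\times10^3$. The background is also even under reversal of the atomic beam, whereas the signal is odd.

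An imbalance between the beams mainly rotates the spin about $z$, by a mean angle of at most about $\eta|\Phi|c/v\approx0.2$~rad. This leaves the initial spin unchanged. It can be measured separately and used to balance a cavity fed from both ends. We regard $\eta\sim10^{-4}$ as the principal requirement of the scheme, and whether it can be reached with intracavity wave plates is an experimental question.

Two further effects can be estimated. First, the light shift moves $\tilde\omega$ off the midpoint, so that $|\omega\alpha_v'/\alpha_v|\simeq8\omega|\varepsilon|/\hbar\Delta^2\approx3\times10^3$ at the center of the mode. This is why the atoms should cross the beam rather than travel along it. The $\sigma_x$ part of Eq.~(\ref{AD}) requires both a longitudinal field, of relative size $\theta$, and a change of polarization along the path, at a rate of order $kv(\theta+|v_z|/v)$. Its size relative to the signal is thus of order $3\times10^3\,\theta\,(\theta+|v_z|/v)$, which is below 1\% for $|v_z|/v\le10^{-2}$.

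Second, a static magnetic field $B_0$ breaks time-reversal symmetry. Nuclear Larmor precession is removed by chopping the light. The excited-state admixture adds a rotation of order $N\mu_BB_0/\hbar\Gamma$, which is about 1\% of $\Phi$ for $B_0=20~\mu$G. Unlike $\Phi$, it keeps its sign when the helicity of the mode is reversed.

In summary, the Abraham force and the OHMW phase survive in a standing wave if the atom has spin. For spin 1/2, time-reversal symmetry separates this phase from the AC Stark phase at any intensity, so the arm-by-arm balancing required in \cite{Hainge24} is no longer needed. Dispersion can be removed by the choice of frequency or of path, and the false signal from an imperfect standing wave is suppressed by the small angle $\theta$. The phase is geometric rather than topological, and in our example it is ten times smaller than that of \cite{Hainge24}. In return it can be read out as a spin rotation in a thermal beam, where it measures the difference between the Minkowski and Abraham momenta of light, one atom at a time.

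\end{document}
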